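\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\def\g{\mathfrak{g}}\def\h{\mathfrak{h}}\def\u{\mathfrak{u}}
\def\a{\mathfrak{a}}\def\b{\mathfrak{b}}\def\f{\mathfrak{f}}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}\def\J{\mathbb{J}}\def\cV{\mathcal{V}}
\def\wt{\widetilde}\def\wh{\widehat}
\def\GL{\operatorname{GL}}\def\gl{\mathfrak{gl}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Flat hypercomplex torus bundles]{Hypercomplex almost abelian Lie algebras and flat hypercomplex torus bundles}
\author{Claude}
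\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the hypercomplex almost abelian Lie algebras in every dimension, show that their hypercomplex structure is unique up to automorphism, and characterize the associated groups that have lattices. We then drop the invariance assumption and determine which torus bundles over the circle admit a hypercomplex structure with flat Obata connection. They form two families, distinguished by the Jordan form of the monodromy. In the first, every such structure is complete and comes from an almost abelian Lie group. In the second, every such structure is incomplete. The second family contains, in each dimension $4n\geq 8$, infinitely many almost abelian solvmanifolds which are hypercomplex although no almost abelian presentation of them has an invariant hypercomplex structure.
\end{abstract}

\maketitle

\section{Introduction}

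A Lie algebra with an abelian ideal of codimension one is called almost abelian. It is a semidirect product $\g_A=\R e_0\ltimes_A\R^d$, so the existence of a geometric structure on it is a condition on the Jordan form of $A$. For complex and for symplectic structures this condition was found in all dimensions by Arroyo, Barberis, Diaz, Godoy and Hern\'andez \cite{ABDGH}. Uniqueness of the complex structure in the nilpotent case was proved in \cite{AABRW}.

We are concerned with hypercomplex structures, that is, triples of complex structures which multiply like $i,j,k$. Compact hypercomplex manifolds are classified only in dimension $4$ \cite{Boy}. Each hypercomplex manifold has a canonical torsion-free connection, the Obata connection \cite{Ob}. Those for which it is flat are the quaternionic affine manifolds studied in \cite{Som,GGS}.

Andrada and Barberis described in \cite{AB1} the shape of $A$ when $\g_A$ is hypercomplex, proved that the Obata connection is flat, and classified these algebras in dimension $8$. In \cite{AB2} they classified the nilpotent ones in all dimensions and the general ones in dimension $12$. They also studied lattices in dimension $12$ and built solvmanifolds from integer polynomials, whose cohomology has since been investigated in \cite{AC}. These results concern invariant structures. Without invariance, the closest result we know is that of Pipitone Federico and Verbitsky \cite{PV}: a hypercomplex structure is hyper-K\"ahler if one of its complex structures is that of a complex torus.

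We first remove the restrictions on nilpotency and dimension from the classification in \cite{AB2}. Write $j_m(\lambda)$ for the Jordan block of size $m$. We show that $\g_A$ is hypercomplex exactly when $A$ is conjugate to
\[
j_m(\mu)^{\oplus3}\oplus j_{m-1}(\mu)\oplus K,\qquad \mu\in\R,\quad K\text{ a quaternionic matrix},
\]
and that the structure is then unique up to automorphism (Theorem \ref{thm:algebras}). The groups with lattices are characterized in Theorem \ref{thm:lattices}.

The resulting solvmanifolds are mapping tori $M_E$ of matrices $E\in\GL(4n-1,\Z)$, and one may ask whether every hypercomplex $M_E$ arises in this way. The answer is no. Our main result, Theorem \ref{thm:main}, states that $M_E$ has a hypercomplex structure with flat Obata connection if and only if $E$ is conjugate over $\R$ to
\[
j_m(1)^{\oplus3}\oplus j_{m-1}(1)\oplus K\qquad\text{or}\qquad
(1)\oplus j_m(\alpha)^{\oplus2}\oplus j_{m-1}(\alpha)^{\oplus2}\oplus K,
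\]
with $K$ quaternionic, $\alpha$ real and $|\alpha|\neq1$. No homogeneity or completeness is assumed. In the first case all flat structures are invariant under suitable almost abelian groups. In the second case none is (see Corollary \ref{cor:exotic}). We do not know whether any other $M_E$ carries a non-flat hypercomplex structure.

The proof of Theorem \ref{thm:main} occupies \S\ref{sec:proof}. It builds on the work of Fried, Goldman and Hirsch \cite{FGH} on affine manifolds with nilpotent holonomy. Here the holonomy is only solvable, and the main difficulty is to control the incomplete structures.

\section{Preliminaries}

\subsection{Hypercomplex manifolds}
A hypercomplex structure consists of integrable complex structures $J_1,J_2,J_3$ with $J_1J_2=-J_2J_1=J_3$. They make each tangent space a left $\H$-module. The Obata connection is the unique torsion-free connection preserving them. Conversely, almost complex structures preserved by a torsion-free connection are integrable.

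We call the structure \emph{flat} if its Obata connection is flat. There is then a local diffeomorphism $D\colon\wt M\to\H^n$ from the universal cover, the developing map. It is equivariant for the holonomy action of $\pi_1(M)$ on $\H^n$, which is affine with $\H$-linear linear parts. The structure is \emph{complete} if $D$ is bijective. We will need the following fact.

\begin{theorem}\cite{CR}\label{thm:CR}
A compact connected Lie group acting effectively on a closed aspherical manifold is a torus.
\end{theorem}

\subsection{Almost abelian solvmanifolds}
Let $G_A=\R\ltimes_{e^{tA}}\R^d$ be the simply connected group of $\g_A$. We allow $A=0$. A quotient of $G_A$ by a lattice is an almost abelian solvmanifold, and a structure on it is \emph{invariant} if it lifts to a left invariant one on $G_A$.

\begin{proposition}\label{prop:known}
{\rm(i)} \cite{Fr} $\g_A\cong\g_{A'}$ if and only if $A'$ is conjugate to $cA$ for some $c\neq0$.

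{\rm(ii)} \cite{Bo} $G_A$ has a lattice if and only if, for some $t\neq0$, $e^{tA}$ is conjugate to a matrix in $\operatorname{SL}(d,\Z)$.
\end{proposition}

For $E\in\GL(d,\Z)$ put $\Lambda=\Z^d$, $\Lambda_\R=\R^d$ and $\wt M=\R\times\Lambda_\R$. Let $\Lambda$ act on $\wt M$ by translations of the second factor, and let $\gamma(t,x)=(t+1,Ex)$. We set
\[
\Gamma=\Lambda\rtimes\langle\gamma\rangle,\qquad M_E=\Gamma\backslash\wt M .
\]
If $E=e^A$, then $M_E$ is a quotient of $G_A$. We will often use the following observation (compare \cite[\S6]{AB2}).

\begin{lemma}\label{lem:odd}
The product of the distinct eigenvalues of odd multiplicity of $E\in\GL(d,\Z)$ is $\pm1$.
\end{lemma}
\begin{proof}
These eigenvalues are algebraic units, and the Galois group permutes them.
\end{proof}

\subsection{Quaternionic linear algebra}
Let $\J_m(\lambda)$ be the $\H$-linear map given on a basis $x_1,\dots,x_m$ by $x_a\mapsto\lambda x_a+x_{a+1}$, with $x_{m+1}=0$. Every element of $\gl(n,\H)$ is conjugate to a direct sum of such blocks with $\lambda\in\C$, $\operatorname{Im}\lambda\geq0$, uniquely up to order \cite[Theorem 5.5.3]{Rod}.

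As a real map, $\J_m(\lambda)$ has Jordan form $j_m(\lambda)^{\oplus2}\oplus j_m(\bar\lambda)^{\oplus2}$. So the real conjugacy class determines the quaternionic one. Call a real matrix \emph{quaternionic} if it is conjugate to an element of some $\gl(n,\H)$. This holds exactly when each Jordan block occurs an even number of times, and a multiple of $4$ times if its eigenvalue is real. Empty matrices, such as $j_0(\mu)$, are allowed. We write
\[
A(\mu,m,K)=j_m(\mu)^{\oplus3}\oplus j_{m-1}(\mu)\oplus K,\qquad \mu\in\R,\quad 1\leq m\leq n,\quad K\in\gl(n-m,\H).
\]

\begin{lemma}\label{lem:normal}
Let $T\in\gl(n,\H)$ and let $\xi\neq0$ be a real linear functional with $\xi T=\mu\xi$, $\mu\in\R$. In a suitable basis, $T=\J_m(\mu)\oplus K$ and $\xi$ is the real part of the first coordinate. In particular, $T|_{\ker\xi}$ is conjugate to $A(\mu,m,K)$.
\end{lemma}
\begin{proof}
Let $\theta$ be the $\H$-linear functional with real part $\xi$. Then $\theta(T-\mu)=0$, so in a Jordan basis $\theta$ can be non-zero only on the first vectors of chains with eigenvalue $\mu$. Choose a shortest chain $(x_a)$ with $\theta(x_1)\neq0$, and rescale it so that $\theta(x_1)=1$. Replace each other chain $(y_a)$ by $(y_a-\theta(y_1)x_a)$, where $x_a=0$ beyond the end of its chain. This is the required basis.
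\end{proof}

The next lemma is a variant of the algebraic fact behind the uniqueness of the Obata connection. A similar fact is used for tori in \cite{PV}.

\begin{lemma}\label{lem:bilinear}
Let $V,V'$ be finite-dimensional $\H$-modules, and let $\tau\colon\b\to V$ and $L\colon\b\to\operatorname{Hom}_\H(V,V')$ be real linear maps with $L(X)\tau(X')=L(X')\tau(X)$. If $\tau(\b)$ has real codimension at most $1$, then $L=0$.
\end{lemma}
\begin{proof}
Suppose $\tau X_1=i\tau X$ and $\tau X_1'=j\tau X'$. Using symmetry and $\H$-linearity in the two possible orders, we find that $L(X_1)\tau X_1'$ equals both $ji\,L(X)\tau X'$ and $ij\,L(X)\tau X'$. Hence $L(X)\tau X'=0$. The vectors $\tau X$ and $\tau X'$ that can occur here range over subspaces of codimension at most $2$, and each of these spans $V$ over $\H$. So $L(X)=0$ for all such $X$. For arbitrary $X''$ we get $L(X'')\tau X=L(X)\tau X''=0$, and thus $L(X'')=0$.
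\end{proof}

\section{Classification in arbitrary dimension}

We start from the description of Andrada and Barberis.

\begin{theorem}\cite[Theorem 3.2]{AB1}\label{thm:AB}
Let $\g$ be a hypercomplex Lie algebra with an abelian ideal $\u$ of codimension one. Then $\g=\H e_0\oplus\h$, where $\h\subset\u$ is an $\H$-submodule, $e_0\notin\u$ and $J_1e_0,J_2e_0,J_3e_0\in\u$. Moreover, $\operatorname{ad}_{e_0}$ restricts to an $\H$-linear endomorphism of $\h$, and $[e_0,J_ae_0]=J_a(\mu e_0+v_0)$ for some $\mu\in\R$, $v_0\in\h$ and $a=1,2,3$.
\end{theorem}

\begin{theorem}\label{thm:algebras}
Let $A\in\gl(4n-1,\R)$.
\begin{enumerate}
\item[(i)] $\g_A$ admits a hypercomplex structure if and only if $A$ is conjugate to some $A(\mu,m,K)$.
\item[(ii)] The algebras defined by $(\mu,m,K)$ and $(\mu',m',K')$ are isomorphic if and only if $m'=m$ and, for some $c\neq0$, $\mu'=c\mu$ and $K'$ is conjugate to $cK$.
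\item[(iii)] Any two hypercomplex structures on $\g_A$ differ by an automorphism of $\g_A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\u=\R^{4n-1}$, and let $\xi$ be the functional with kernel $\u$ such that $\operatorname{ad}_x|_\u=\xi(x)A$. Given a hypercomplex structure, take $e_0$ as in Theorem \ref{thm:AB} with $\xi(e_0)=1$. Let $T$ be the $\H$-linear map with $Te_0=\mu e_0+v_0$ and $T|_\h=A|_\h$. Then $T|_\u=A$, $\xi T=\mu\xi$ and
\begin{equation}\label{eq:bracket}
[x,y]=\xi(x)Ty-\xi(y)Tx .
\end{equation}
By Lemma \ref{lem:normal}, $A$ is conjugate to some $A(\mu,m,K)$. Conversely, for $(T,\xi)$ as in that lemma, \eqref{eq:bracket} defines an almost abelian Lie algebra with matrix $A(\mu,m,K)$. The connection $\nabla_xy=\xi(x)Ty$ is torsion-free and preserves the $\H$-module structure, which is therefore integrable. This proves (i).

The conjugacy class of $A$ determines the data. Indeed, $\mu$ is the only eigenvalue of odd multiplicity, $m$ is the largest size of a block occurring an odd number of times, and the remaining blocks give $K$. Now (ii) follows from Proposition \ref{prop:known}(i).

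Two hypercomplex structures give pairs $(T,\xi)$ and $(T',\xi)$ with the same normal form. The map matching the two bases intertwines the structures, carries $T$ to $T'$ and preserves $\xi$. By \eqref{eq:bracket} it is an automorphism.
\end{proof}

\begin{corollary}
There are $p(0)+\dots+p(n-1)-1$ non-abelian nilpotent hypercomplex almost abelian Lie algebras of dimension $4n$, where $p$ is the partition function.
\end{corollary}
\begin{proof}
Here $\mu=0$ and $K$ is given by a partition of $n-m$. We discard $A=0$.
\end{proof}

For $n=3,4$ this gives $3$ and $6$ algebras, in agreement with \cite[\S4]{AB2}.

\section{Lattices in hypercomplex almost abelian Lie groups}

Recall that for a rational matrix the number of blocks $j_l(\lambda)$ is the multiplicity of the elementary divisor $f^l$, where $f$ is the minimal polynomial of $\lambda$ over $\Q$. Hence a matrix in $\GL(d,\Z)$ is quaternionic if and only if it is conjugate to
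\begin{equation}\label{eq:PR}
P^{\oplus4}\oplus R^{\oplus2},\qquad P,R\text{ invertible over }\Z,\quad R\text{ without real eigenvalues}.
\end{equation}
The necessity of $\mu=0$ in the next theorem is due to Andrada and Barberis \cite[\S6]{AB2}.

\begin{theorem}\label{thm:lattices}
Let $A=A(\mu,m,K)$. Then $G_A$ has a lattice if and only if $\mu=0$ and, for some $t\neq0$, $e^{tK}$ is conjugate to a matrix of the form \eqref{eq:PR}.
\end{theorem}
\begin{proof}
Suppose $e^{tA}$ is conjugate to $E\in\operatorname{SL}(4n-1,\Z)$. Its only eigenvalue of odd multiplicity is $e^{t\mu}$, so $\mu=0$ by Lemma \ref{lem:odd}. Thus $E$ is conjugate to $A(1,m,e^{tK})$. Deleting the elementary divisors of $j_m(1)^{\oplus3}\oplus j_{m-1}(1)$, we see that $e^{tK}$ is conjugate to an invertible integer matrix, and so to one of the form \eqref{eq:PR}. The converse follows from Proposition \ref{prop:known}(ii), since $\det e^{tA}>0$.
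\end{proof}

\begin{example}
For the $12$-dimensional groups $S_1^{a,-a,d}$ and $S_2^{a,-a}$, lattices are found in \cite[\S6]{AB2} for some values of the parameters. These groups have $\mu=0$, $m=1$ and $K=\operatorname{diag}(a+i,-a+di)$, with $d>1$ and $d=1$ respectively. As $K$ is semisimple, a lattice exists if and only if, for some $t>0$,
\[
\big(x^2-2e^{at}\cos(t)\,x+e^{2at}\big)\big(x^2-2e^{-at}\cos(dt)\,x+e^{-2at}\big)\in\Z[x].
\]
For $a=0$ the roots must then be roots of unity, by Kronecker's theorem. Hence $S_1^{0,0,d}$ has a lattice if and only if $d\in\Q$.
\end{example}

\section{Flat hypercomplex structures on torus bundles}

Let $E\in\GL(4n-1,\Z)$. We say that $E$ is of \emph{type I} if it is conjugate over $\R$ to some $A(1,m,K)$. We say that it is of \emph{type II} if it is conjugate over $\R$ to
\[
(1)\oplus j_m(\alpha)^{\oplus2}\oplus j_{m-1}(\alpha)^{\oplus2}\oplus K,\qquad \alpha\in\R,\quad|\alpha|\neq1,\quad m\geq1,\quad K\text{ quaternionic}.
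\]
The multiplicity of $\alpha$ shows that the two types are disjoint. Each is stable under $E\mapsto E^{-1}$.

\begin{theorem}\label{thm:main}
The manifold $M_E$ admits a flat hypercomplex structure if and only if $E$ is of type I or of type II. Moreover:
\begin{enumerate}
\item[(i)] If $E$ is of type I, every flat hypercomplex structure on $M_E$ is complete, and is isomorphic to an invariant structure on an almost abelian solvmanifold.
\item[(ii)] If $E$ is of type II, the developing map of every flat hypercomplex structure on $M_E$ is a universal covering of the complement of a real affine subspace of codimension $2$ in $\H^n$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:rational}
Both types can be listed over $\Q$. Let $C(f)$ be the companion matrix of $f$. Type I means that $E$ is conjugate to the sum of $j_m(1)^{\oplus3}\oplus j_{m-1}(1)$ and a matrix \eqref{eq:PR}. In type II, the blocks $j_m(\alpha)$ occur $2\bmod4$ times, so $\alpha$ has no other real Galois conjugate. Hence type II means that $E$ is conjugate to
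\[
(1)\oplus C(f^m)^{\oplus2}\oplus C(f^{m-1})^{\oplus2}\oplus P^{\oplus4}\oplus R^{\oplus2},
\]
where $f\in\Z[x]$ is monic and irreducible, $f(0)=\pm1$, $\deg f\geq3$, and $f$ has exactly one real root.
\end{remark}

We prove existence here, and the rest of the theorem in \S\ref{sec:proof}. The second construction uses matrices like those that define Inoue surfaces and their generalizations \cite{In,EP}.

\begin{proposition}\label{prop:existence}
If $E$ is of type I or II, then $M_E$ has a flat hypercomplex structure.
\end{proposition}
\begin{proof}
In type I, let $T=\J_m(1)\oplus K$ act on $V=\H^n$ and let $\xi$ be the real part of the first coordinate. Identify $(\Lambda_\R,E)$ with $(\ker\xi,T)$. Let $\Lambda$ act by translations and $\gamma$ by $v\mapsto Tv+b$, where $\xi(b)=1$. The quotient of $V$ is $M_E$.

In type II, let $T=\J_m(\alpha)\oplus K$, and let $q\colon V\to\C$ be the first coordinate followed by the projection $\H=\C\oplus\C j\to\C$. Put $U=\ker q$. Then $qT=\alpha q$, and $E$ is conjugate to $(1)\oplus T|_U$. The summand $(1)$ can be split off over $\Q$. So there is an isomorphism $(\nu,\tau)\colon\Lambda_\R\to\R\times U$ with $\nu(\Lambda)=\Z$, $\nu E=\nu$ and $\tau E=T\tau$. Fix a complex logarithm of $\alpha$, and let $\Gamma$ act on $\Omega=\{(z,v)\in\C\times V:q(v)=e^z\}$ by
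\[
\lambda(z,v)=(z+2\pi i\,\nu(\lambda),\,v+\tau(\lambda)),\qquad\gamma(z,v)=(z+\log\alpha,\,Tv).
\]
The projection $\Omega\to V$ is a local diffeomorphism, equivariant for a quaternionic affine action. It gives $\Omega$ a $\Gamma$-invariant flat hypercomplex structure.

Choose a real linear section $\iota$ of $q$. The coordinates $\big(\operatorname{Re}z/\log|\alpha|,\ \operatorname{Im}z/2\pi,\ v-\iota(e^z)\big)$ identify $\Omega$ with $\R\times\R\times U\cong\wt M$. In them $\Lambda$ acts by its usual translations, and $\gamma(t,x)=(t+1,Ex+F)$, where $F$ is a $\Lambda$-periodic function of $t$ and $\nu(x)$ with $\nu(F)$ constant. Replacing $F$ by $sF$, $0\leq s\leq1$, gives a family of free, proper, cocompact actions. Hence $\Gamma\backslash\Omega$ is diffeomorphic to $M_E$.
\end{proof}

\begin{corollary}\label{cor:exotic}
For each $n\geq2$ there are infinitely many pairwise non-diffeomorphic almost abelian solvmanifolds of dimension $4n$ which admit a hypercomplex structure, but are not diffeomorphic to any almost abelian solvmanifold with an invariant hypercomplex structure.
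\end{corollary}
\begin{proof}
For $l\geq1$ the polynomial $f_l=x^3-lx^2-1$ is irreducible and has a single real root $\alpha_l>1$. So $E_l=I_{4n-7}\oplus C(f_l)^{\oplus2}$ is of type II. It has a real logarithm, hence $M_{E_l}$ is an almost abelian solvmanifold.

An invariant hypercomplex structure on an almost abelian solvmanifold has $\mu=0$ by Theorem \ref{thm:lattices}, so it is flat and complete \cite[Proposition 3.7 and Corollary 3.8]{AB1}. By Theorem \ref{thm:main}(ii), $M_{E_l}$ has no such structure. Finally, $\Lambda$ is the largest nilpotent normal subgroup of $\Gamma$. So $\Gamma$ determines $E_l^{\pm1}$ up to conjugacy, and therefore determines $l$.
\end{proof}

\begin{remark}
For $E=I$, Step 2 of the proof in \S\ref{subsec:end} gives $T=I$. Thus every flat hypercomplex structure on a real torus is a quotient of $\H^n$ by translations. This complements \cite{PV}, where flatness is not assumed but one of the complex structures is required to be K\"ahler.
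\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a flat hypercomplex structure on $M=M_E$, with developing map $D\colon\wt M\to V=\H^n$. The group $\Gamma$ acts on $V$ through the holonomy. Fix a $\Gamma$-invariant Riemannian metric on $\wt M$, and let $t$ be the first coordinate of $\wt M$.

The goal is to show that $D$ is either bijective or a covering over the complement of an invariant affine subspace. The obstacle comes from directions contracted by $\gamma$, in which flows could escape to $t=+\infty$ in finite time. In \S\ref{subsec:strata} we find one compact torus accounting for all these directions. In \S\ref{subsec:end} we show that there is such a torus through every point.

\subsection{The holonomy of the fibre}

\begin{lemma}
The group $\Lambda$ acts on $V$ by unipotent maps.
\end{lemma}
\begin{proof}
Write $V=V_1\oplus V_2$, where $V_1$ is the generalized weight space of the trivial character for the linear action of $\Lambda$, and $V_2$ is the sum of the others. Both are $\H$-submodules preserved by the linear action of $\Gamma$. The abelian group $\Lambda$ has a unique fixed point in $V/V_1$, and by normality $\Gamma$ fixes it. After a change of origin, the action of $\Gamma$ is a product which is linear on $V_2$.

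Multiplication by unit quaternions on $V_2$ then commutes with $\Gamma$. Its generating vector fields descend to the compact manifold $M$ and integrate to an action of $\operatorname{Sp}(1)$. By Theorem \ref{thm:CR} this action is trivial, so $V_2=0$.
\end{proof}

Taking logarithms and extending linearly, we associate to each $X\in\Lambda_\R$ an affine vector field $v\mapsto X(v)$ on $V$, possibly zero. Its linear part $L(X)$ is nilpotent and $\H$-linear, and $\lambda\in\Lambda$ acts as $\exp\lambda$. These fields commute:
\begin{equation}\label{eq:commute}
L(X)X'(v)=L(X')X(v),\qquad L(X)L(X')=L(X')L(X).
\end{equation}
They lift to $\Lambda$-invariant fields on $\wt M$, which are not known to be complete. We write $\psi_X$ for the time-one map of $X$ on $\wt M$, where it is defined.

Let $g\in\gamma^m\Lambda$ with $m>0$. It acts by push-forward on vectors and vector fields (so by $E^m$ on $\Lambda_\R$), and by pull-back on functions and forms. The \emph{weights} of a finite-dimensional $g$-invariant space are the logarithms of the moduli of the eigenvalues. Superscripts such as $w$, $+$, $-$ and $\leq0$ denote the corresponding sums of generalized eigenspaces. Let $h$ be the hyperbolic part of $g$ in the real Jordan decomposition in the affine group. It lies in a one-parameter group $h^s$ commuting with $g$, it acts by $e^w$ in weight $w$, and it has a fixed point in every $g$-invariant affine subspace.

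The following lemma isolates the argument of \cite{FGH} for unipotent holonomy.

\begin{lemma}\label{lem:layers}
Let $F$ be a connected manifold and $D\colon F\to\R^l$ a local diffeomorphism. Suppose there are complete vector fields $\Xi_1,\dots,\Xi_l$ on $F$ with $dD(\Xi_j)\in e_j+\operatorname{span}(e_1,\dots,e_{j-1})$ at every point. Then $D$ is a diffeomorphism.
\end{lemma}
\begin{proof}
Fix $x\in F$, and let $\Phi(s)$ be obtained from $x$ by flowing along $\Xi_l,\dots,\Xi_1$, in this order, for times $s_l,\dots,s_1$. The $j$th coordinate of $D\Phi(s)$ is $s_j$ plus a function of $s_{j+1},\dots,s_l$. So $D\Phi$ is a diffeomorphism, and $D$ has a global section. The image of this section is open and closed in $F$.
\end{proof}

\subsection{Strata}\label{subsec:strata}
A \emph{stratum} $Y$ consists of a smooth algebraic submanifold $V_Y\subset V$, a component $\wt Y$ of $D^{-1}(V_Y)$, and a subgroup $\Gamma_Y\subset\Gamma$ not contained in $\Lambda$, which preserves both and acts cocompactly on $\wt Y$. The manifold $M$ itself is a stratum. We write
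\[
\Lambda_Y=\Gamma_Y\cap\Lambda,\qquad\a_Y=\Lambda_Y\otimes\R,\qquad\wh Y=\Lambda_Y\backslash\wt Y,\qquad\Gamma_Y=\Lambda_Y\rtimes\langle g\rangle,
\]
where $g\in\gamma^m\Lambda$ with $m>0$. The function $t$ is proper on $\wh Y$. Let $\delta_Y$ be the sum of the weights of $T_oV_Y$ at a fixed point $o$ of $h$. In our uses $V_Y$ is an affine space, or is identified with one, so $\delta_Y$ does not depend on $o$.

Since $g$ is a cocompact isometry of $\wh Y$, vector fields of positive weight are bounded on each set $\{t\geq t_0\}$, and those of negative weight on each set $\{t\leq t_0\}$. Forms of negative weight decay exponentially as $t\to+\infty$.

Suppose $V_Y$ is affine. Let $U_1\subset U_2$ be $\Gamma_Y$-invariant spaces of directions such that $\Lambda_Y$ acts trivially on $U_2/U_1$. Choose a smooth splitting of the associated bundles over $\Gamma_Y\backslash\wt Y$. It lifts $U_2/U_1$, equivariantly for $g$, to a space of $U_2$-valued vector fields on $\wh Y$, which we call \emph{lifts}. Every invariant subquotient can be refined into steps of this kind on which $g$ acts by similarities. For such a step, the lifts are bounded on $\{t\geq t_0\}$ if its weight is non-negative, and bounded everywhere if its weight is zero. On a compact submanifold of $\wh Y$ to which they are tangent, all lifts are complete. This is how we will obtain the fields in Lemma \ref{lem:layers}.

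For affine $V_Y$, a \emph{quotient} of $Y$ is a $\Lambda_Y$-invariant map $q\colon V_Y\to Q=\R^k$, $k\geq1$, with two properties: $g$ induces a polynomial automorphism of $Q$, and $q$ is part of a polynomial coordinate system $(q,y)$ made of eigenfunctions of $h$. We also write $q$ for the submersion $q\circ D$ on $\wt Y$ or $\wh Y$. Put $V_Z=\{q=0\}\subset V_Y$, and let $\wt Z\subset\wt Y$ and $\wh Z\subset\wh Y$ be the zero sets of $q$.

\begin{lemma}\label{lem:quotient}
Let $q$ be a quotient of $Y$.
\begin{enumerate}
\item[(i)] If $g$ acts on $Q$ by an affine isometry, then $k=1$, $g$ acts by a non-trivial translation, and $q\colon\wh Y\to\R$ is proper.
\item[(ii)] If the weights of $q$ are positive, then the sum $w$ of the weights of $y$ is non-negative, so $\delta_Y>0$. If the weights of $q$ are negative, then $\delta_Y<0$.
\item[(iii)] Let the weights of $q$ be positive. If $\wh Z$ is empty, then $q\colon\wh Y\to Q\setminus0$ is proper. Otherwise $\wh Z$ has finitely many components, and each component of $\wt Z$, with its stabilizer in $\Gamma_Y$, is a stratum.
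\item[(iv)] Let $q$ be affine with positive weights, and $k\geq2$. Suppose that for each $c\neq0$, $D$ maps every component of $q^{-1}(c)\subset\wt Y$ diffeomorphically onto $q^{-1}(c)\subset V_Y$. Then $D\colon\wt Y\setminus\wt Z\to V_Y\setminus V_Z$ is a covering.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In any other case $g$ preserves the distance to a proper affine subspace of $Q$. This distance would attain a positive maximum on $q(\wh Y)$, which is an open set.

For the remaining parts let the weights of $q$ be positive. Then $g^{-j}\to0$ on $Q$, uniformly on compact sets together with first derivatives. In particular, $t$ is bounded below over each compact subset of $Q\setminus0$.

(ii) We use a fibrewise form of the radiance obstruction of \cite{GH}. Suppose $w<0$. Let $\sigma$ be the product of the $dy_a$ and let $F_c=q^{-1}(c)\subset\wh Y$, $c\neq0$, oriented by $\sigma$. Modulo $dq$, the form $\sigma$ is preserved by $\exp\a_Y$ and multiplied by $\pm e^w$ under $g$.

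By a partition of unity, choose $\zeta\colon\wt Y\to\a_Y$ with $\zeta(\lambda x)=\zeta(x)+\lambda$ and $\zeta(gx)=E^m\zeta(x)$. Then $p=\exp(-\zeta)D$ is a $g$-equivariant map $\wh Y\to V_Y$, and $D=\exp(\zeta)p$. Let $(q,y')$ be the coordinates of $p$. Modulo $dq$, the form $D^*\sigma$ is a universal polynomial expression of weight $w$ in $q,y',dy',d\zeta$, closed for fixed $q$. The Poincar\'e lemma in the variables $y'$ gives
\[
D^*\sigma\equiv\sum_Iq^I\omega_I+d\eta\pmod{dq}.
\]
Here the sum is finite, the $\omega_I$ are constant coefficient forms in $d\zeta$ of weight at most $w$, and $\eta$ is polynomial in $q,y',dy',d\zeta$, of weight $w$. All these forms decay exponentially as $t\to+\infty$.

The Riemannian volume of $F_c\cap\{j\leq t\leq j+1\}$ is bounded in $j$, as one sees by applying powers of $g^{-1}$. The same holds for the preimage of a compact smooth arc in $Q\setminus0$. Stokes' theorem therefore gives $\int_{F_c}d\eta=0$, and shows that $\int_{F_c}\omega_I$ is locally constant in $c$. So $v(c)=\int_{F_c}D^*\sigma$ is a polynomial on each component of $Q\setminus0$, and is bounded near $0$. But $v(c)>0$ for some $c$, and $v(g^{-j}c)=e^{-jw}v(c)\to\infty$. This contradiction proves $w\geq0$. The last assertion follows by reversing $t$.

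(iii) The first assertion holds because $g$ acts properly on $Q\setminus0$. For the second, since $\wh Z/\langle g\rangle$ is compact, it suffices to exclude a compact component $Z_0$ of $\wh Z$. The flow $h^s$ on $Q$ commutes with $g$, so it lifts to a complete flow $\Theta_s$ on $\wh Y$, which preserves $Z_0$. For a small closed ball $B$ about $0$, the component $N$ of $q^{-1}(B)$ containing $Z_0$ is compact and meets $\wh Z$ only in $Z_0$. Then $\Theta_s(N)$ is the component of $q^{-1}(h^sB)$ containing $Z_0$. As $\wh Y$ is path connected, these sets exhaust it. So $\wh Z=Z_0$ is compact and $g$-invariant, which is absurd.

(iv) The lifts of constant vectors of $Q$ are bounded over compact subsets of $Q\setminus0$. Hence $q$ is a locally trivial fibration over $Q\setminus0$, and the claim follows.
\end{proof}

We now describe the tori we are looking for. A stratum $Y$ has \emph{property} (A) if there are an element $g\in\Gamma_Y\cap\gamma^m\Lambda$ with $m>0$, a subgroup $\Lambda_0\subset\Lambda_Y$ with $E^m\Lambda_0=\Lambda_0$, a point $x\in\wt Y$, and a point $o\in V_Y$ fixed by the hyperbolic part of $g$, such that $\b=\Lambda_0\otimes\R$ satisfies:
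\begin{enumerate}
\item[(A1)] $\psi_X(x)$ is defined for all $X\in\b$, and $\psi_\lambda(x)=\lambda x$ for all $\lambda\in\Lambda_0$;
\item[(A2)] $X\mapsto X(o)$ embeds $\b$ in $T_oV_Y$, and the weights of the cokernel are positive, except possibly for one simple zero weight.
\end{enumerate}
If $q$ has positive weights and some component of $\wt Z$ has property (A), then so does $Y$.

\begin{remark}\label{rem:torus}
Let $\f$ be a space of fields on $V_Y$ obtained by restriction from $\Lambda_\R$ and containing the restrictions of $\a_Y$. Suppose that $\exp\f$ acts freely on $V_Y$, and that a $g$-invariant subspace $W\subset\f$ has compact orbits in $\wh Y$. The stabilizer in $W$ of a point of $\wh Y$ is a lattice. For $X$ in this lattice, $\psi_X$ agrees with some $\lambda\in\Lambda_Y$ at one point. By freeness $\lambda|_{V_Y}=X$, and then $\psi_X=\lambda$ on all of $\wt Y$. These elements $\lambda$ form a $g$-invariant group $\Lambda_0$ satisfying (A1), and $\b\cong W$. In particular, the weights of $W$ add up to zero.
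\end{remark}

The next lemma is in the spirit of Fried's theorem on similarity manifolds \cite{Fri} and of Alexandre's work on ray manifolds \cite{Al}. We give a direct proof.

\begin{lemma}\label{lem:orbit}
Let $\f$ be a $g$-invariant space as in Remark \ref{rem:torus}, acting simply transitively on $V_Y$. If $\delta_Y\geq0$, then $Y$ has property {\rm(A)}.
\end{lemma}
\begin{proof}
Identify $V_Y$ with $\f$. Then $\Gamma_Y$ acts affinely, and $\f$ is a commuting frame on $\wh Y$. The fields in $\f^0$ are complete, by Lemma \ref{lem:layers} applied to the leaves of $\f^0$.

For $X\in\f^+$ let $b(x)\in(0,\infty]$ be the time for which its forward trajectory from $x$ exists. The function $b$ is lower semicontinuous and invariant under the flows of $\f^0$. If $b(x)<\infty$, then $t\to-\infty$ along the trajectory, so $\f^-$ is bounded near it. Small flows of $\f^-$ therefore carry it to trajectories with the same lifetime. So $b$ is locally constant along the leaves of $\f^-$ wherever it is finite. By semicontinuity it is constant on each of these leaves.

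Choose a Euclidean norm on $\f^+$ which $g$ expands by a factor at least $\kappa>1$. Let $r^+(x)$ be the infimum of these lifetimes over unit vectors $X\in\f^+$. It is constant along the leaves of $\f^{\leq0}$ and locally $1$-Lipschitz along those of $\f^+$. Hence $r^+$ is either identically infinite, or finite and continuous. Define $r^-$ in the same way with $\f^-$.

Suppose $r^+$ is finite. Since $r^+(gx)\geq\kappa r^+(x)$, its level sets are compact. So the flows of $\f^{\leq0}$ are complete and have relatively compact orbits. The diffeomorphisms preserving a frame form a Lie group whose orbit maps are closed embeddings \cite[Theorem I.3.2]{Ko}. The closure of our flows in this group is thus a torus. Its generating fields commute with $\f$, so they form a $g$-invariant subspace $W$ with $\f^{\leq0}\subset W\subset\f$. Also $W\neq\f$, because $\wh Y$ is not compact. By Remark \ref{rem:torus}, (A) holds and $\delta_Y>0$.

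If $r^-$ were finite, the same argument would give $\delta_Y<0$. In the remaining case all of $\f$ is complete, and $\wh Y$ is the quotient of $\f$ by a discrete subgroup. Let $W$ be its span. Then $g$ acts affinely, properly and cocompactly on $\f/W$. So this space is a line on which $g$ is a translation, and (A) holds again.
\end{proof}

Call $Y$ \emph{quaternionic} if $V_Y$ is a quaternionic affine subspace, with space of directions $\cV$. Call it \emph{irreducible} if, moreover, the vectors $X(v)$, for $X\in\a_Y$ and $v\in V_Y$, span $\cV$ over $\H$.

\begin{lemma}\label{lem:irreducible}
Let $Y$ be irreducible. A field in $\a_Y$ that vanishes at a point of $V_Y$ vanishes on all of $V_Y$. If $\delta_Y\geq0$, then $Y$ has property {\rm(A)}.
\end{lemma}
\begin{proof}
Let $\f$ be the space of restrictions of $\a_Y$ to $V_Y$. Put $\cV_0=\cV$ and $\cV_{j+1}=L(\f)\cV_j$. Fix $o\in V_Y$ and put $\tau(X)=X(o)$. By irreducibility $\tau(\f)$ spans $\cV/\cV_1$ over $\H$, so it generates $\cV$ under $\H$ and $L(\f)$. Hence \eqref{eq:commute} shows that
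\begin{equation}\label{eq:pivot}
\tau(X)\in\cV_j\quad\Longrightarrow\quad L(X)\cV\subset\cV_{j+1}.
\end{equation}
For large $j$ this gives the first assertion.

Now let $o$ be fixed by $h$. Choose $h$-invariant subspaces with $\f=\bigoplus\f_j$ and $\cV_j=\tau(\f_j)\oplus S_j\oplus\cV_{j+1}$, where $\tau$ is injective on $\f_j$, and put $S=\bigoplus S_j$. By \eqref{eq:pivot}, the map $(X,s)\mapsto\exp(X)(o+s)$ is a triangular polynomial isomorphism $\f\times S\to V_Y$. It commutes with $h$. The coordinate $s$ is $\f$-invariant, and $g$ acts on it by
\[
s_j\mapsto T_js_j+P_j(s_0,\dots,s_{j-1}),
\]
with $T_j$ linear and $P_j$ polynomial, both compatible with the weights.

Suppose $S$ has a non-positive weight, and let $S_j$ be the first summand having one. The components of $P_j$ of non-positive weight are constant, because its variables have positive weights. So $Y$ has a quotient $q$, linear in $s_j$, on which $g$ is an affine similarity of non-positive weight. By Lemma \ref{lem:quotient}(i),(ii), this weight is zero and $q\colon\wh Y\to\R$ is proper. Since $s$ is a submersion and the fibres of $q$ are compact, $\dim S=1$. The orbits of $\f$ in $\wh Y$ are then compact, and Remark \ref{rem:torus} gives (A).

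Suppose all weights of $S$ are positive. If $S=0$, apply Lemma \ref{lem:orbit}. Otherwise $s$ is a quotient. If its zero set is empty, the orbits of $\f$ are compact by Lemma \ref{lem:quotient}(iii), and (A) holds. If not, Lemma \ref{lem:quotient}(ii),(iii) shows that Lemma \ref{lem:orbit} applies to a component of the zero set. Then (A) passes to $Y$.
\end{proof}

For reducible strata there is one more possibility. A quaternionic stratum $Y$ has \emph{property} (B) if there is a $\Gamma_Y$-invariant quaternionic affine subspace $V'\subsetneq V_Y$, with space of directions $U$, such that:
\begin{enumerate}
\item[(B1)] $\Lambda_Y$ acts trivially on $V_Y/V'$, and the weights of $V_Y/V'$ are positive;
\item[(B2)] $D\colon\wt Y\to V_Y\setminus V'$ is a diffeomorphism, and $\dim\a_Y=\dim U$;
\item[(B3)] some non-zero $X\in\a_Y$ vanishes at a point of $V'$.
\end{enumerate}
In this case $\Lambda_Y$, and hence $\a_Y$, acts properly on $V_Y\setminus V'$. So $X\mapsto X(v)$ is an isomorphism $\a_Y\to U$ for each $v\notin V'$. Lemma \ref{lem:bilinear} gives $L(\a_Y)U=0$. Thus, if $p\colon V_Y\to V_Y/V'$ is the projection,
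\begin{equation}\label{eq:B}
X(v)=\tau(X)+\ell(X)p(v),\qquad\tau(X)\in U,\quad\ell(X)\in\operatorname{Hom}_\H(V_Y/V',U).
\end{equation}

\begin{proposition}\label{prop:AB}
Every quaternionic stratum with $\delta_Y\geq0$ has property {\rm(A)} or property {\rm(B)}.
\end{proposition}
\begin{proof}
We use induction on the dimension. By Lemma \ref{lem:irreducible} we may assume $Y$ is reducible. Then $\Lambda_Y$ acts trivially on a non-zero quaternionic affine quotient of $V_Y$. The quaternionic Jordan form provides a further quotient $q\colon V_Y\to\H$, on which $g$ is a similarity. By Lemma \ref{lem:quotient}(i),(ii), its weight is positive. Note that $V_Y\setminus V_Z$ is simply connected.

Suppose $\wh Z$ is empty. The fibres of $q$ in $\wh Y$ are compact, so Lemmas \ref{lem:layers} and \ref{lem:quotient}(iv) show that $D\colon\wt Y\to V_Y\setminus V_Z$ is a diffeomorphism. The group $\Lambda_Y$ acts freely, properly and cocompactly on each fibre, so its rank is $\dim V_Z$. If evaluation at a fixed point of $h$ is injective on $\a_Y$, then (A) holds with $\Lambda_0=\Lambda_Y$. Otherwise (B) holds with $V'=V_Z$.

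Suppose $\wh Z$ is not empty. The induction hypothesis applies to all components of $\wt Z$, by Lemma \ref{lem:quotient}(ii),(iii). If one of them has (A), so does $Y$. Assume that all have (B). Let $Z_0$ be one of them, with notation as in \eqref{eq:B}, and put $\b=\a_{Z_0}$.

\textsl{Step 1: $\b$ acts trivially on $V_Y/V'$.} Take a direction $e$ of $V_Y$ not tangent to $V_Z$. For $X\in\b$, the vector $L(X)e$ is tangent to $V_Z$; let $\varphi(X)\in V_Z/V'$ be its class. We must show that $\varphi=0$. By \eqref{eq:commute},
\[
\ell(X)\varphi(X')=\ell(X')\varphi(X).
\]
Suppose $\Phi=\varphi(\b)\neq0$, and let $N=\ker\varphi$. For $X'\in N$, the map $\ell(X')$ vanishes on $\H\Phi$. Non-zero elements of $\b$ have no zeros on $V_Z\setminus V'$, so $\tau$ is injective on $N$. Hence $\dim U/\tau(N)=\dim\Phi$.

By (B3) there is $X\neq0$ with $\tau(X)=0$, and $X\notin N$. We claim that $\ell(X)u\in\tau(N)$ for some non-zero $u\in\H\Phi$. If $\H\Phi\neq\Phi$, this follows by counting dimensions. If $\H\Phi=\Phi$, then $\ell(X)\Phi=0$ by Lemma \ref{lem:bilinear}. Write $\ell(X)u=\tau(X')$ with $X'\in N$. Then $X-X'\neq0$ vanishes where $p(v)=u$, a contradiction.

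\textsl{Step 2: the hypothesis of Lemma \ref{lem:quotient}{\rm(iv)} holds.} Take small disjoint closed tubular neighbourhoods of the components of $\wh Z$, lifted from $\Gamma_Y\backslash\wt Y$. Let $\wh N$ be the one belonging to $Z_0$, and $\wt N$ its lift around $\wt Z_0$. Let $p$ now denote the projection $V_Y\to V_Y/V'$. By Step 1, $p\circ D$ descends from $\wt N$ to $\wh N$. It has no zeros there if the neighbourhood is small, and its weights are positive. So $|p\circ D|\to\infty$ as $t\to+\infty$ in $\wh N$.

Choose a basis $(e_j)$ of the directions of $V_Z$ in which $L(\a_Y)$ is strictly triangular. With a partition of unity, construct $\Lambda_Y$-invariant fields $\Xi_j$ which are locally convex combinations of the vectors $e^{L(\lambda)}e_j$, $\lambda\in\Lambda_Y$. On $\wt N$ use only $\lambda\in\Lambda_{Z_0}$, and proceed likewise for the other components of $\wh Z$. Then $p\circ D$ has constant derivative along $\Xi_j$ in $\wh N$.

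For $c\neq0$, the fibre $q^{-1}(c)\subset\wh Y$ is compact outside our finitely many neighbourhoods, and $t$ is bounded below on it. A trajectory of $\Xi_j$ escaping in finite time would end up in one neighbourhood with $t\to+\infty$. This is impossible, since $p\circ D$ stays bounded. So Lemma \ref{lem:layers} applies.

\textsl{Step 3.} Now $D$ is a covering from the connected manifold $\wt Y\setminus\wt Z$ onto $V_Y\setminus V_Z$, hence a diffeomorphism. A local diffeomorphism which is injective on a dense open set is injective. Each component of $\wt Z$ has dense open image in $V_Z$, so $\wt Z=\wt Z_0$ and $\Gamma_Y=\Gamma_{Z_0}$. Together with Step 1, this shows that $Y$ has property (B), with the same $V'$.
\end{proof}

\subsection{The developing map}\label{subsec:end}
Replacing $E$ by $E^{-1}$ if necessary, assume $\delta_M\geq0$. The complement of a proper quaternionic affine subspace is not contractible, so $M$ does not have property (B). By Proposition \ref{prop:AB} it has property (A). Fix $g,m,\Lambda_0,\b,o$ accordingly, and put $\tau(X)=X(o)$.

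\begin{lemma}\label{lem:spread}
The fields in $\b^-$ are complete on $\wt M$.
\end{lemma}
\begin{proof}
Let $\b_1\subset\b$ be the sum of the generalized eigenspaces of $E^m$ whose eigenvalues are not roots of unity. It contains $\b^-$, and $\Lambda_1=\Lambda_0\cap\b_1$ is a lattice in it. Let $\mathcal O$ be the set of points satisfying (A1) for $\Lambda_1$. It is non-empty and invariant under $\Lambda$, $\gamma^m$ and the flows of $\b_1$. It is open, because $\psi_\lambda$ and $\lambda$ cover the same map of $V$, so they agree near any point where they agree. We claim that the oscillation of $t$ on the $\b_1$-orbits in $\mathcal O$ is uniformly bounded.

By cocompactness, there is a ball $B\subset\b_1$ about $0$ such that $|t(\psi_Xy)-t(y)|\leq1$ for $X\in B$ and $t(y)\in[0,m]$. The same then holds for $X\in E^{mj}B$ and $t(y)\in[mj,m(j+1)]$. The subspace $\b_1^+$ has dense image in $\b_1/\Lambda_1$. Otherwise the quotient by its closure would be a torus on which $E^m$ has no eigenvalue of modulus greater than $1$, and Kronecker's theorem would give a root of unity. Hence there is $j_0\geq0$ with
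\[
E^{mj}B-B+\Lambda_1=\b_1\qquad\text{for all }j\geq j_0 .
\]
On an orbit in $\mathcal O$, the function $t$ is periodic, so it attains its minimum and maximum at points $x_0$ and $x_1$. We may assume $t(x_0)\in[0,m]$ and $t(x_1)\in[mj,m(j+1)]$. If $j\geq j_0$, then $\psi_{X_0}x_0=\lambda\psi_{X_1}x_1$ for some $X_0\in B$, $X_1\in E^{mj}B$ and $\lambda\in\Lambda_1$. So $t(x_1)\leq t(x_0)+2$. If $j<j_0$, then $t(x_1)-t(x_0)\leq mj_0$. This proves the claim.

The fields of $\b_1$ are bounded wherever $t$ is bounded. So the claim implies that $\mathcal O$ is closed, and $\mathcal O=\wt M$.
\end{proof}

Let $U$ be the real span of all vectors $X(v)$, for $X\in\Lambda_\R$ and $v\in V$. Let $q\colon V\to Q=V/U$ be the projection, and put $k=\dim Q$. The group $\Lambda$ acts trivially on the affine space $Q$.

\begin{lemma}\label{lem:cover}
Suppose that $k\geq2$ and that $Q$ has no zero weight. Then the weights of $Q$ are positive, and $D\colon\wt M\setminus\wt Z\to V\setminus V_Z$ is a covering, where the origin of $Q$ is the fixed point of $\gamma$.
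\end{lemma}
\begin{proof}
The weights are positive by (A2), since $\tau(\b)\subset U$. Also by (A2), $\tau(\b^{\leq0})$ has codimension at most $1$ in $V^{\leq0}$ and contains $V^-$. So $L(\b^{\leq0})V^{\leq0}=0$ by Lemma \ref{lem:bilinear}. Let $w_1>\dots>w_r$ be the negative weights of $V$, and define
\[
B_0=0,\qquad C_i=B_{i-1}+L(\b^{w_i})V,\qquad B_i=C_i+V^{w_i}.
\]
These are $g$-invariant subspaces of $U$. They are $L(\Lambda_\R)$-invariant by \eqref{eq:commute}; in particular, $L(X)\tau(X')=L(X')\tau(X)\in C_i$ for $X'\in\b^{w_i}$.

The space $L(\b^{w_i})V=L(\b^{w_i})V^+$ has only weights greater than $w_i$. Hence $C_i/B_{i-1}$ and $U/B_r$ have non-negative weights, and $B_i/C_i\cong V^{w_i}$. For $c\neq0$, the function $t$ is bounded below on $q^{-1}(c)\subset\wt M$. After refining the steps of non-negative weight, their lifts are therefore complete on $q^{-1}(c)$. For the step $B_i/C_i$ we use the fields $X\in\b^{w_i}$. They satisfy $X(v)\in\tau(X)+C_i$, and they are complete by Lemma \ref{lem:spread}. The result now follows from Lemmas \ref{lem:layers} and \ref{lem:quotient}(iv).
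\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that either $E$ is of type I and the conclusion of (i) holds, or $E$ is of type II and the conclusion of (ii) holds. With Proposition \ref{prop:existence} and the disjointness of the types, this proves the theorem.

\textsl{Step 1: either $k\geq2$ or $Q$ has a zero weight.} Suppose $k\leq1$. Put $\cV_1=L(\Lambda_\R)V$ and $\cV_2=L(\Lambda_\R)\cV_1$. Lemma \ref{lem:bilinear}, applied to $V/\cV_1$ and $\cV_1/\cV_2$, gives $\cV_1=\cV_2$. Hence $\cV_1=0$ and all our fields are constant. Since $\dim\Lambda_\R=4n-1$, we get $k=1$, and $\tau\colon\Lambda_\R\to U$ is an isomorphism. It carries $E$ to the restriction of the linear part of $\gamma$, which is quaternionic. The eigenvalue of $\gamma$ on $Q$ is then the only eigenvalue of $E$ of odd multiplicity. It is $\pm1$ by Lemma \ref{lem:odd}.

\textsl{Step 2: $Q$ has a zero weight.} Then $\gamma$ acts isometrically on some non-zero quotient of $Q$. Lemma \ref{lem:quotient}(i) gives a $\Lambda$-invariant linear functional $\xi$ on $V$ with $\xi\circ\gamma=\xi+1$, such that $\xi\circ D$ is a proper submersion on $\Lambda\backslash\wt M$. Applying Lemma \ref{lem:layers} to its fibres, we see that $D$ is a diffeomorphism.

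Now $\Lambda$, and hence $\Lambda_\R$, acts properly on $V$. So $\tau$ maps $\Lambda_\R$ isomorphically onto $\ker\xi$, and $L=0$ by Lemma \ref{lem:bilinear}. Thus $\Lambda$ is a lattice of translations of $\ker\xi$. Moreover, $\gamma(v)=Tv+b$ with $\xi T=\xi$ and $\xi(b)=1$, and $E$ is conjugate to $T|_{\ker\xi}$. By Lemma \ref{lem:normal}, $T=\J_{m'}(1)\oplus K$ for some $m'$, and $E$ is of type I.

Let $B$ be the sum of the nilpotent logarithm of $\J_{m'}(1)$ and an $\H$-linear logarithm of $K$, which exists by the quaternionic Jordan form. Then $e^B=T$ and $\xi B=0$. The maps
\[
v\mapsto e^{\xi(u)B}v+u,\qquad u\in V,
\]
form an almost abelian Lie group. It acts simply transitively on $V$, preserves the hypercomplex structure, and contains $\Gamma$ as a lattice. So the conclusion of (i) holds.

\textsl{Step 3: $k\geq2$ and $Q$ has no zero weight.} Consider the connected covering of Lemma \ref{lem:cover}. It is trivial if $k\geq3$. It is also trivial if $k=2$ and $\wt Z\neq\emptyset$, since a small loop around $\wt Z$ maps to a generator of $\pi_1(V\setminus V_Z)$. In both cases $\Lambda\cong\Z^{4n-1}$ would act freely and properly on a fibre of $q$, which is an affine space of dimension $4n-k$. This is impossible. So $k=2$ and $\wt Z=\emptyset$, and the conclusion of (ii) holds. It remains to determine $E$.

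The group $\Lambda$ acts on the universal cover of $Q\setminus0$ through a homomorphism to $\Z$. This homomorphism is non-zero because $q$ is proper on $\Lambda\backslash\wt M$. Its kernel $\Lambda'$ is $E$-invariant, has rank $4n-2$, and acts properly on the fibres of $q$ over $Q\setminus0$. So no non-zero element of $\b'=\Lambda'\otimes\R$ gives the zero field.

As $\H U=V$, the stratum $M$ is irreducible. By Lemma \ref{lem:irreducible}, $\b'$ acts freely, hence simply transitively, on $V_Z$. Thus $\tau\colon\b'\to U$ is an isomorphism. By the same lemma, $\ker\tau$ consists of the elements giving the zero field, so it is an $E$-invariant line complementary to $\b'$. Choose $X\in\b'$ such that $\exp(X)\gamma$ fixes $o\in V_Z$, and let $T\in\GL(n,\H)$ be the linear part of this map. Then $\tau$ carries $E'=E|_{\b'}$ to $T|_U$, and $E$ is conjugate to $(\pm1)\oplus E'$.

The two eigenvalues of $T$ on $V/U$ have modulus greater than $1$. If they were distinct, they would be the only eigenvalues of $E'$ of odd multiplicity, contradicting Lemma \ref{lem:odd}. So both equal a real number $\alpha$. Then $\det E'=\alpha^{-2}\det T>0$. Since $M$ is orientable, $\det E=1$, and $E$ is conjugate to $(1)\oplus E'$.

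At eigenvalues other than $\alpha$, the maps $E'$ and $T$ have the same Jordan blocks. The unit $\alpha$ is irrational, so it has a Galois conjugate $\beta\neq\alpha$. Therefore $d_j=\dim\ker(E'-\alpha)^j=\dim\ker(T-\beta)^j$ is even. The difference $\dim\ker(T-\alpha)^j-d_j$ is the dimension of the image of $\ker(T-\alpha)^j$ in $V/U$. It is even and non-decreasing, so it jumps from $0$ to $2$ at some $j=m'$. Hence $d_j\equiv0\pmod4$ for $j<m'$, and $d_j\equiv2\pmod4$ for $j\geq m'$.

The number of blocks $j_l(\alpha)$ of $E'$ is $2d_l-d_{l-1}-d_{l+1}$. This is $2\bmod4$ when $l\geq1$ equals $m'$ or $m'-1$, and $0\bmod4$ otherwise. So $E$ is of type II.
\end{proof}

\end{document}
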